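\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sch}{\mathscr{S}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Bayer and Gr\"ochenig showed that time-frequency localization operators are
dense in a Schatten class exactly when a Berezin transform is one-to-one on
the dual class. We give a short proof from the inequalities of Jensen and
Bessel and the Hahn--Banach theorem. It treats all exponents at once, uses no
interpolation, and needs no Schatten class estimate for the Berezin
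transform. We also derive the conditions on the windows and the version for
distributional symbols, and we show by an example how the trace class
endpoint of the theorem must be read.
\end{abstract}

\title[Localization Operators and the Berezin Transform]
{A Short Proof of the Density Theorem for Time-Frequency Localization
Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note is about the approximation of operators on $L^2(\rd)$ by
time-frequency localization operators. These operators appear as masks in
signal analysis~\cite{Dau} and as a quantization rule in physics~\cite{Ber}.
Bayer and Gr\"ochenig~\cite{BG} characterized their density in the Schatten
classes, and our aim is to prove their theorem by a more direct route.

Write $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ for $z=(x,\xi)\in\rdd$, and fix
two windows $\vf_1,\vf_2\in L^2(\rd)$. The localization operator $A_a$ with
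symbol $a$ is given by
\begin{equation}\label{eq:def}
\ip{A_af}{g}=\int_{\rdd}a(z)\,\ip{f}{\pi(z)\vf_1}\,\ip{\pi(z)\vf_2}{g}\,dz ,
\end{equation}
and the Berezin transform of a bounded operator $T$ is the function
\[
\B T(z)=\ip{T\pi(z)\vf_2}{\pi(z)\vf_1},\qquad z\in\rdd .
\]
We denote the Schatten classes by $\sch^p$, and $\sch^\infty$ stands for the
space of all bounded operators. The main theorem of~\cite{BG} reads as
follows.

\begin{theorem}\label{main}
Let $\vf_1,\vf_2\in L^2(\rd)$, $1\le q<\infty$, and $1/p+1/q=1$. Then
$\{A_a:a\in L^q(\rdd)\}$ is a subspace of $\sch^q$. It is norm-dense in
$\sch^q$ if and only if $\B$ is one-to-one on $\sch^p$.
\end{theorem}

The meaning of $\sch^\infty$ matters when $q=1$. In~\cite{BG} this symbol is
defined as the space of compact operators, but it is also used for the dual
of $\sch^1$. Only the second reading gives a true statement
(Proposition~\ref{endpoint}).

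For two values of $p$, injectivity can be read off from the function
\[
c(w)=\ip{\vf_2}{\pi(w)\vf_1},\qquad w\in\rdd .
\]

\begin{proposition}\label{kernel}
Let $\vf_1,\vf_2\in L^2(\rd)$.

(i) $\B$ is one-to-one on $\sch^2$ if and only if $c\ne0$ almost everywhere.

(ii) $\B$ is one-to-one on $\sch^\infty$ if and only if $c$ has no zeros.
\end{proposition}

Since the classes $\sch^p$ increase with $p$, the two results combine to give
the density criteria of~\cite{BG}, for arbitrary windows in $L^2(\rd)$.

\begin{corollary}\label{cor}
If $c$ has no zeros, then $\{A_a:a\in L^q(\rdd)\}$ is norm-dense in $\sch^q$
for every $1\le q<\infty$. The condition that $c\neq0$ almost everywhere is
sufficient for density if $2\le q<\infty$ and necessary if $1\le q\le2$.
\end{corollary}

These statements are known, and they have several sources besides~\cite{BG}.
Berger and Coburn~\cite{BC} proved density in the trace class for Toeplitz
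operators on Fock space, which correspond to Gaussian windows. Kiukas, Lahti,
Schultz, and Werner~\cite[Props.~1, 2, 4]{KLSW} obtained Theorem~\ref{main}
and Proposition~\ref{kernel} for $d=1$ in the language of Werner's operator
convolutions~\cite{Wer}. Luef and Skrettingland~\cite{LS} identified
localization operators and the Berezin transform as such convolutions, and so
recovered and extended the results of~\cite{BG}.

The proof of Theorem~\ref{main} in~\cite{KLSW,LS} is the simplest earlier one
that we know. It has the same plan as the proof in~\cite{BG}. One first needs
two mapping theorems, for $a\mapsto A_a$ from $L^q$ to $\sch^q$ and for $\B$
from $\sch^p$ to $L^p$. They are obtained from estimates at the endpoints by
interpolation of Schatten classes. One then identifies the two maps as
adjoints on these spaces and applies the Hahn--Banach theorem.

We keep only the last step of this plan. The pairing between $A_a$ and $T$ is
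needed only for compactly supported symbols, where it amounts to moving a
trace under an integral sign. The second mapping theorem and the
identification of the adjoint then become unnecessary. The first mapping
theorem follows by applying Jensen's inequality to each singular value, and
this replaces the interpolation. The convexity argument is the classical one
behind the Berezin--Lieb inequalities~\cite{Ber,Lieb,Sim80}, and it is also
familiar for Toeplitz operators~\cite{Zhu}. The resulting bound is known
as well~\cite{BCG}. Our contribution is the observation that this one
inequality is all the analysis that Theorem~\ref{main} requires.

Section~2 lists the textbook facts that we use. Section~3 contains the entire
proof of Theorem~\ref{main}. The remaining sections are supplements:
Section~4 proves Proposition~\ref{kernel}, and Section~5 deals with
distributional symbols and with the endpoint $q=1$.

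\section{Prerequisites}

If a window is zero, then $A_a$, $\B T$, and $c$ all vanish and the results
are trivial. Multiplying a window by a non-zero constant changes neither the
set of localization operators nor the kernel of $\B$. In Sections~3 and~4 we
therefore assume that $\|\vf_1\|_2=\|\vf_2\|_2=1$.

\subsection{Short-Time Fourier Transform}
The operators $\pi(z)$ are unitary and depend strongly continuously on $z$.
Put $V_gf(z)=\ip{f}{\pi(z)g}$. Plancherel's theorem in $\xi$, followed by
integration in $x$, gives the orthogonality relations~\cite[Thm.~3.2.1]{Gro}
\begin{equation}\label{eq:moyal}
\int_{\rdd}V_{g_1}f_1\,\overline{V_{g_2}f_2}\,dz=\ip{f_1}{f_2}\,\ip{g_2}{g_1},
\qquad f_1,f_2,g_1,g_2\in L^2(\rd).
\end{equation}

\subsection{Schatten Classes}
The rank-one operator $f\otimes g=\ip{\cdot}{g}f$ has trace norm
$\|f\|_2\|g\|_2$, and $\tr(T(f\otimes g))=\ip{Tf}{g}$. A compact operator has
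a singular value decomposition $S=\sum_ns_n\,h_n\otimes g_n$ with orthonormal
systems $(g_n)$ and $(h_n)$. Here $s_n=\ip{Sg_n}{h_n}\geq0$ and
$\|S\|_{\sch^q}^q=\sum_ns_n^q$. For $1\le q<\infty$ the space $\sch^q$ is
complete, and its dual is $\sch^p$ under the bilinear pairing $\tr(TS)$.
See~\cite[Chs.~1--3]{Sim}.

\section{The Berezin Transform and Localization Operators}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: Jensen's inequality.} For unit vectors $f,g$ put
\[
k_{f,g}=\tfrac12\big(|V_{\vf_1}f|^2+|V_{\vf_2}g|^2\big).
\]
By~\eqref{eq:moyal} this is a probability density on $\rdd$, and it dominates
$|V_{\vf_1}f|\,|V_{\vf_2}g|$. Hence
\begin{equation}\label{eq:jensen}
|\ip{A_af}{g}|^q\le\Big(\int|a|\,k_{f,g}\Big)^q\le\int|a|^q\,k_{f,g}.
\end{equation}
As $k_{f,g}\le1$, formula~\eqref{eq:def} defines a bounded operator with
$\|A_a\|_{op}\le\|a\|_q$.

\emph{Step 2: Compactly supported symbols.} The map
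$P(z)=\pi(z)\vf_2\otimes\pi(z)\vf_1$ is bounded and continuous from $\rdd$ to
$\sch^1$, so $\B T(z)=\tr(TP(z))$ is continuous in $z$. For $a\in C_c(\rdd)$,
and indeed for $a\in L^1(\rdd)$, the integral $\int a(z)P(z)\,dz$ converges in
$\sch^1$, and by~\eqref{eq:def} it equals $A_a$. Thus
\begin{equation}\label{eq:pair}
\tr(TA_a)=\int a(z)\,\B T(z)\,dz\qquad\text{for every bounded }T .
\end{equation}
For $a\in C_c(\rdd)$ take the singular value decomposition of $A_a$. Bessel's
inequality gives $\sum_nk_{g_n,h_n}\le1$ pointwise, so by~\eqref{eq:jensen}
\begin{equation}\label{eq:bound}
\|A_a\|_{\sch^q}^q=\sum_n\ip{A_ag_n}{h_n}^q
\le\int|a|^q\sum_nk_{g_n,h_n}\le\|a\|_q^q .
\end{equation}
If $a_j\in C_c(\rdd)$ and $a_j\to a$ in $L^q$, then $(A_{a_j})$ is a Cauchy
sequence in $\sch^q$, and its limit is $A_a$ by Step~1. So the spaces
$\{A_a:a\in L^q\}$ and $\{A_a:a\in C_c\}$ both lie in $\sch^q$ and have the
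same closure $X_q$.

\emph{Step 3: Hahn--Banach.} By~\eqref{eq:pair} and the continuity of $\B T$,
an operator $T\in\sch^p=(\sch^q)^*$ annihilates $X_q$ exactly when $\B T=0$.
Therefore $X_q=\sch^q$ if and only if $\B$ is one-to-one on $\sch^p$.
\end{proof}

\noindent\textsl{REMARKS:} 1. The mapping theorem for $\B$, which was not
used, is a by-product. By~\eqref{eq:pair} and~\eqref{eq:bound} we have
$|\int a\,\B T|\le\|T\|_{\sch^p}\|a\|_q$ for $a\in C_c(\rdd)$. (For $p=1$ use
$|\ip{A_af}{g}|\le\int|a|k_{f,g}\le\|a\|_\infty$ in place
of~\eqref{eq:bound}.) Hence $\|\B T\|_p\le\|T\|_{\sch^p}$ for
$1\le p\le\infty$.

2. In~\cite{KLSW,LS} the operator $\vf_2\otimes\vf_1$ may be replaced by any
$R\in\sch^1$, so that $P(z)=\pi(z)R\pi(z)^*$. The proof above covers this case
too. Sum the bounds of Steps~1 and~2 over the singular value decomposition of
$R$. This produces a factor $\|R\|_{\sch^1}$, and nothing else changes.

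\section{The Kernel of the Berezin Transform}

To prove Proposition~\ref{kernel} we use Werner's Fourier transform of
operators~\cite{Wer}, as is done in~\cite{KLSW,LS}. We prove the few
properties that we need.

For $z=(x,\xi)$ and $w=(y,\eta)$ let $[z,w]=\xi\cdot y-\eta\cdot x$, so that
\begin{equation}\label{eq:ccr}
\pi(z)\pi(w)=e^{2\pi i[z,w]}\pi(w)\pi(z).
\end{equation}
For $a\in L^1(\rdd)$ and $S\in\sch^1$ define
\begin{gather*}
\hat a(w)=\int a(z)e^{2\pi i[z,w]}\,dz,\qquad \hat S(w)=\tr(\pi(w)^*S),\\
a\star S=\int a(z)\,\pi(z)S\pi(z)^*\,dz .
\end{gather*}
Up to a rotation, $\hat a$ is the ordinary Fourier transform. Note that
$(f\otimes g)^{\wedge}=V_gf$ and $A_a=a\star(\vf_2\otimes\vf_1)$.

\begin{lemma}\label{fourier}
Let $a\in L^1(\rdd)$, $S\in\sch^1$, and $f,g\in L^2(\rd)$.

(i) $\|\hat S\|_2=\|S\|_{\sch^2}$. In particular, $\hat S$ determines $S$.

(ii) $(a\star S)^{\wedge}=\hat a\,\hat S$. In particular,
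$\widehat{A_a}=\hat a\,c$.

(iii) The function $G_{f,g}=V_{\vf_2}f\,\overline{V_{\vf_1}g}\in L^1(\rdd)$
satisfies $\widehat{G_{f,g}}=\bar c\,V_gf$.
\end{lemma}

\begin{proof}
(i) The singular value decomposition gives $\hat S=\sum_ns_nV_{g_n}h_n$, and
the functions $V_{g_n}h_n$ are orthonormal by~\eqref{eq:moyal}.

(ii) By~\eqref{eq:ccr}, the transform of $\pi(z)S\pi(z)^*$ at $w$ is
$e^{2\pi i[z,w]}\hat S(w)$. Integrate against $a(z)$.

(iii) By~\eqref{eq:ccr},
$e^{2\pi i[z,w]}\ip{\pi(z)\vf_1}{g}=\ip{\pi(z)\pi(w)\vf_1}{\pi(w)g}$.
Now~\eqref{eq:moyal} yields
$\widehat{G_{f,g}}(w)=\ip{f}{\pi(w)g}\,\ip{\pi(w)\vf_1}{\vf_2}$.
\end{proof}

The next lemma is Wiener's. We include the standard argument by a Neumann
series (compare~\cite[Ch.~9]{Rud}), so that no Tauberian theorem has to be
quoted.

\begin{lemma}\label{wiener}
Let $F,h\in L^1(\rdd)$, where $\hat F$ has no zeros and
$\hat h\in C_c^\infty(\rdd)$. Then $\hat b\,\hat F=\hat h$ for some
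$b\in L^1(\rdd)$.
\end{lemma}

\begin{proof}
By a smooth partition of unity, it suffices to find a neighborhood $U$ of each
point $w_0$ such that the claim holds whenever $\hat h$ is supported in $U$.
After modulating and normalizing we may assume that $w_0=0$ and $\int F=1$.
Take a Schwartz function $\psi$ with $\hat\psi=1$ near $0$, and put
$\psi_\eps(z)=\eps^{2d}\psi(\eps z)$ and $r=\psi_\eps-F*\psi_\eps$. By
dominated convergence,
\[
\|r\|_1\le\int|F(z)|\,\|\psi-\psi(\cdot-\eps z)\|_1\,dz\longrightarrow0
\qquad(\eps\to0).
\]
Fix $\eps$ with $\|r\|_1<1$, and let $U$ be a neighborhood of $0$ on which
$\widehat{\psi_\eps}=1$. Then $1-\hat r=\hat F$ on $U$, and
$b=h+r*h+r*r*h+\cdots$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
(i) By Theorem~\ref{main} we must decide when $X_2=\sch^2$. For $S\in\sch^1$
and $a\in C_c(\rdd)$, Lemma~\ref{fourier} gives
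\[
\|S-A_a\|_{\sch^2}=\|\hat S-\hat a\,c\|_2 .
\]
The functions $\hat a$ are dense in $L^2(\rdd)$, and $c$ is bounded. If
$c\ne0$ almost everywhere, the products $\hat a\,c$ are therefore dense as
well. Then $X_2$ contains $\sch^1$, and so $X_2=\sch^2$.

If instead $Z=\{c=0\}$ has positive measure, take $S=\gamma\otimes\gamma$ with
$\gamma(t)=2^{d/4}e^{-\pi|t|^2}$. Then $|\hat S(w)|=e^{-\pi|w|^2/2}$, so the
distance from $S$ to $X_2$ is at least $\|\hat S\|_{L^2(Z)}>0$.

(ii) If $c(w)=0$, then $\tr(\pi(w)^*A_a)=\hat a(w)c(w)=0$ for all
$a\in C_c(\rdd)$. By~\eqref{eq:pair}, $\pi(w)^*$ lies in the kernel of $\B$.

Conversely, suppose that $c$ has no zeros and that $\B T=0$. Fix
$f,g\in L^2(\rd)$ and $h\in L^1(\rdd)$ with $\hat h\in C_c^\infty(\rdd)$. The
function $F=G_{\vf_2,\vf_1}$ has $\hat F=|c|^2$, so Lemma~\ref{wiener}
provides $b\in L^1(\rdd)$ with $\hat b\,|c|^2=\hat h$. For $a=b*G_{f,g}$ we
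get
\[
\widehat{A_a}=\hat b\,|c|^2\,V_gf=\hat h\,V_gf,
\qquad\text{that is,}\qquad A_a=h\star(f\otimes g).
\]
By~\eqref{eq:pair},
\[
0=\tr(TA_a)=\int h(z)\,\ip{T\pi(z)f}{\pi(z)g}\,dz .
\]
Choose $h$ with $\int h=1$, replace it by $n^{2d}h(n\,\cdot)$, and let
$n\to\infty$. We obtain $\ip{Tf}{g}=0$, and so $T=0$.
\end{proof}

\section{Density Results}

We first complete the list of consequences for ordinary symbols. If $c\ne0$
almost everywhere, then $\{A_a:a\in C_c\}$ is dense in $\sch^2$. It is
therefore norm-dense in the compact operators and weak$^*$-dense in
$\sch^\infty$. This gives the results of~\cite{BG} on density for bounded
symbols.

Next we turn to symbols in the modulation space $M^{q,\infty}(\rdd)$. It
consists of the tempered distributions $a$ with
$\sup_\zeta\|V_\Phi a(\cdot,\zeta)\|_q<\infty$, where $\Phi$ is a Gaussian. We
use the following standard facts~\cite[Chs.~11, 12]{Gro}. The space
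$M^{q,\infty}$ contains $C_c^\infty$ and embeds in $M^\infty=(M^1)^*$.
Time-frequency shifts are isometries of these spaces and act strongly
continuously on $M^1$. If $\vf_1,\vf_2\in M^1(\rd)$ and $f,g$ are Schwartz
functions, then $V_{\vf_1}f\,\overline{V_{\vf_2}g}\in M^1(\rdd)$, so
that~\eqref{eq:def} makes sense for $a\in M^\infty$. As in~\cite{BG}, we take
from Cordero and Gr\"ochenig~\cite{CG} the fact that these operators belong
to $\sch^q$:
\begin{equation}\label{eq:cg}
\|A_a\|_{\sch^q}\le C\,\|a\|_{M^{q,\infty}}\|\vf_1\|_{M^1}\|\vf_2\|_{M^1}.
\end{equation}
This estimate is used only in the next theorem.

\begin{theorem}
Let $\vf_1,\vf_2\in M^1(\rd)$ and $1<q<\infty$. Then the closure of
$\{A_a:a\in M^{q,\infty}(\rdd)\}$ in $\sch^q$ is $X_q$. Consequently, for these
windows and exponents, Theorem~\ref{main} and Corollary~\ref{cor} hold with
$M^{q,\infty}$ in place of $L^q$.
\end{theorem}

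\begin{proof}
The closure contains $X_q$ because $C_c^\infty$ is dense in $L^q$. For the
other inclusion let $a\in M^{q,\infty}$. Choose $\rho\in C_c^\infty(\rdd)$
with $\rho(0)=\int\rho=1$, and write
$\rho(z)=\int\chi(\zeta)e^{2\pi i\zeta\cdot z}\,d\zeta$, so that $\int\chi=1$.
Put
\[
a_n=\rho(\cdot/n)\,\big(a*n^{2d}\rho(n\,\cdot)\big)
=\iint\rho(u)\chi(\zeta)\,\pi(u/n,\zeta/n)a\;du\,d\zeta ,
\]
where $\pi$ now denotes the time-frequency shifts of distributions on $\rdd$.
The first expression shows that $a_n\in C_c^\infty$. The second shows that
$(a_n)$ is bounded in $M^{q,\infty}$ and that $a_n\to a$ weak$^*$ in
$M^\infty$.

By~\eqref{eq:cg} the sequence $(A_{a_n})$ is bounded in $\sch^q$. Moreover
$\ip{A_{a_n}f}{g}\to\ip{A_af}{g}$ for Schwartz functions $f,g$, and the
corresponding operators $f\otimes g$ span a dense subspace of $\sch^p$ since
$p<\infty$. Hence $A_{a_n}\to A_a$ weakly in $\sch^q$. The closed subspace
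$X_q$ is weakly closed, so $A_a\in X_q$.
\end{proof}

We close with the example announced in the introduction. The need to
distinguish the two meanings of $\sch^\infty$ is also stressed
in~\cite{KLSW}.

\begin{proposition}\label{endpoint}
Let $\vf_1=\gamma$ be the Gaussian and $\vf_2(t)=t_1\gamma(t)$. Then $\B$ is
one-to-one on the compact operators, but $\{A_a:a\in L^1(\rdd)\}$ is not dense
in $\sch^1$.
\end{proposition}

\begin{proof}
Since $\ip{\vf_2}{\vf_1}=0$, every $A_a$ with $a\in L^1$ has trace zero. So
these operators are not dense in $\sch^1$.

Let $T$ be compact with $\B T=0$, and put
$u(z)=\ip{T\pi(z)\gamma}{\pi(z)\gamma}$. From
\[
\partial_{x_1}\pi(z)\gamma=2\pi\,\pi(z)\vf_2,\qquad
\partial_{\xi_1}\pi(z)\gamma=2\pi i\,\big(\pi(z)\vf_2+x_1\pi(z)\gamma\big)
\]
we obtain $(\partial_{x_1}-i\partial_{\xi_1})u=4\pi\,\B T=0$. Thus $\bar u$ is
an entire function of $x_1+i\xi_1$ when the other variables are fixed. It
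vanishes at infinity, because $T$ is compact and $\pi(z)\gamma\to0$ weakly as
$|z|\to\infty$. By Liouville's theorem $u=0$. Finally, $u$ is the Berezin
transform of $T$ for the windows $(\gamma,\gamma)$, and $V_\gamma\gamma$ has no
zeros. Proposition~\ref{kernel}(ii) gives $T=0$.
\end{proof}

\end{document}
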